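\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\hP}{\widehat{\Pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}

\title{A Square-Root Threshold for Locally Sampled Colorings of an Expander Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zhu asked how the second eigenvalue $\lambda$ of a regular graph limits the size of a code made of its proper $q$-colorings. He conjectured that exponentially large codes of relative distance close to $1-1/q$ exist for some $\lambda=O(q^{-1/2})$. We show that the threshold is $q^{-1/2+o(1)}$ for codes drawn from a local random rule, even if each color may depend on a small power of $n$ random bits. Below the threshold, no such rule is asymptotically better than coloring a bipartite graph with two disjoint palettes.

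The proof gives a quadratic improvement of Hoffman's bound for local random processes. On any Cayley graph of spectral radius $\rho$, a factor of iid independent set has density at most $\rho^{2-o(1)}$, and the exponent $2$ is optimal. We also show that nonlocal codes can cross the threshold. When $q$ is a power of two, there are codes of size $\exp(n^{\Omega(1)})$ on two-sided expanders for every $\lambda>1/(q-1)$.
\end{abstract}

\maketitle

\section{Introduction}
A \emph{graphical error-correcting code}, introduced by Zhu \cite{zhu}, is a set of proper $q$-colorings of a fixed graph that are pairwise far apart. The central question in \cite{zhu} is how well a graph can expand and still carry such a code of exponential size. Bipartite graphs with arbitrarily good one-sided expansion carry exponential codes of relative distance about $1-2/q$, obtained by giving each side half of the colors. The Plotkin bound allows distance up to $1-1/q$. Zhu approached this distance with second eigenvalue $1-10^{-4}$ and conjectured that $O(q^{-1/2})$ suffices.

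The known obstructions lie much lower. The constant regime found in \cite{zhu} has second eigenvalue below $1/(q-1)^2$. The related structure theorems of Bafna, Hsieh and Kothari \cite{bhk}, of Buhai, Hua, Steurer and V\'ari-Kakas \cite{bhsv}, and of Hsieh \cite{hsieh} also concern the case where only few eigenvalues are significant. Hoffman's bound \cite{hoffman} says that a $q$-coloring forces an eigenvalue at most $-1/(q-1)$, and this is no constraint once eigenvalues of that size are allowed.

In this paper, we prove an obstruction at the scale $q^{-1/2}$. It applies to every code obtained by sampling independently from a local random rule, which is how both exponential constructions in \cite{zhu} are obtained. The argument makes no assumption on the degree or the girth. It also improves the general spectral bound on independent sets produced by local algorithms.

\subsection{Setup}
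Let $G$ be a regular graph on $n$ vertices, with normalized adjacency matrix $A$ and second eigenvalue $\lambda_2$. All colorings are proper $q$-colorings. We write $d_H$ for the Hamming distance, and $d_c(X,X')$ for the minimum of $d_H(X,\sigma X')$ over permutations $\sigma$ of the colors. Following \cite{zhu}, a set of colorings is \emph{$\delta$-distinct} if its pairwise distances $d_H$ are at least $\delta n$. It is \emph{strongly $\delta$-distinct} if the same holds for $d_c$. The pair $(\delta,\lambda)$ is in the \emph{exponential regime} if there are arbitrarily large graphs of some fixed degree with $\lambda_2\le\lambda$ and with $\delta$-distinct sets of size $e^{\Omega(n)}$.

A random coloring $X$ is \emph{$L$-local} if it is a function of independent, possibly biased, random bits and each $X(v)$ depends on at most $L$ of them. The functions may depend on the whole graph, and one bit may affect any number of vertices.

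Let $X'$ be an independent copy of $X$ and let $p=\Pr[d_H(X,X')<\delta n]$. Then $\lfloor p^{-1/2}\rfloor$ independent samples are $\delta$-distinct with probability at least $1/2$, while $M$ samples are $\delta$-distinct with probability at most $(1-p)^{\lfloor M/2\rfloor}$. Accordingly, we say that $(\delta,\lambda)$ is in the \emph{local exponential regime} if there are arbitrarily large regular graphs with $\lambda_2\le\lambda$ and $n^{o(1)}$-local random colorings for which $p\le e^{-\Omega(n)}$.

Our main tool is stated in a more general setting. Let $A$ be any symmetric stochastic matrix on a set $V$ of size $n$. A \emph{random edge} is a pair $(u,v)$ drawn with probability $A_{uv}/n$. Let $\cS$ be a finite set indexing independent real random variables, called \emph{seeds}. Each vertex $v$ reads a set $S_v\subset\cS$, and we put $V_a=\{v:a\in S_v\}$. Then
\[
\sh(k)=\frac1n\sum_{a\in\cS}\langle \one_{V_a},A^k\one_{V_a}\rangle
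\]
is the expected number of seeds shared by the two ends of a stationary $k$-step random walk.

\subsection{Main Results}
Our first result locates the boundary of the local exponential regime.

\begin{theorem}\label{thm_main}
The following hold.
\begin{enumerate}
\item For every $\epsilon\in(0,1)$ there are $q_0$ and $C$ with the following property. If $q\ge q_0$, if $G$ is a regular graph with $\lambda_2\le q^{-1/2-\epsilon}$, and if $X$ is an $L$-local random coloring of $G$ with $L\ge1$, then
\[
\Pr\left[d_H(X,X')<\left(1-\frac{2-\epsilon}{q}\right)n\right]\ge\exp\left(-(qL)^C\right).
\]
\item For every $q\ge4$ there are arbitrarily large $(q-1)$-regular graphs with $\lambda_2\le2/\sqrt{q-1}$ and $O_q(1)$-local random colorings such that $\Pr[d_c(X,X')<\delta n]\le e^{-\Omega(n)}$ for every fixed $\delta<1-1/q$.
\end{enumerate}
In particular, for $1-(2-\epsilon)/q\le\delta<1-1/q$, the boundary of the local exponential regime is at $\lambda=q^{-1/2+o(1)}$ as $q\to\infty$.
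\end{theorem}

Part (2), which gives Zhu's conjecture, is an elementary greedy construction. The substance is part (1). It is sharp in the exponent by part (2), and in the constant $2$ by the bipartite example.

Our second result concerns Cayley graphs. Let $\Lambda$ be a group with a finite symmetric generating set $\Sigma$. The \emph{spectral radius} $\rho$ of its Cayley graph is the norm of the normalized adjacency operator on $\ell^2(\Lambda)$. A \emph{factor of iid} is a random subset or coloring of $\Lambda$ that is an equivariant measurable function of iid uniform labels on $\Lambda$.

Lyons and Nazarov \cite{ln} and Conley and Kechris \cite{ck} showed that a factor of iid independent set has density at most $\rho/(1+\rho)$. See \cite{hst} for recent extensions. On regular trees, Bollob\'as's count for random regular graphs \cite{bollobas} gives the much better bound $O(\rho^2\log(1/\rho))$, but that argument relies on the absence of cycles. We show that the exponent $2$ holds for every group.

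\begin{theorem}\label{thm_fiid}
For every $\epsilon\in(0,1)$ there is $\rho_0>0$ such that, on every Cayley graph with spectral radius $\rho\le\rho_0$, every factor of iid independent set has density at most $\rho^{2-\epsilon}$. Hence every factor of iid proper coloring uses at least $\rho^{-2+\epsilon}$ colors.
\end{theorem}

The exponent cannot be improved. The $d$-regular tree has $\rho\le2/\sqrt d$, and the local minima of the labels form an independent set of density $1/(d+1)$.

Both theorems follow from the next one. It says that negative correlation along edges forces distant vertices to share randomness.

\begin{theorem}\label{thm_share}
For every $\epsilon\in(0,1)$ there is $K_0$ such that the following holds for all $K\ge K_0$. For each $v\in V$, let $Y_v$ be a function of the seeds in $S_v$ with $0\le Y_v\le K$ and $\E Y_v=1$. Suppose that a random edge $(u,v)$ satisfies $\E Y_uY_v\le1-\epsilon$ with probability at least $\epsilon$. Then for every integer $m\ge2$ there is an even $k\in[m,2m]$ with
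\[
\sh(k)\ge K^{-(1/2+\epsilon)k-3}.
\]
\end{theorem}

Finally, we show that nonlocal codes can be very large far below $q^{-1/2}$.

\begin{theorem}\label{thm_nonlocal}
Let $q\ge4$ be a power of two, let $\lambda>1/(q-1)$, and let $\delta<1-1/q$. There are $d$ and $c>0$, and arbitrarily large $d$-regular graphs whose nontrivial eigenvalues lie in $[-\lambda,\lambda]$, that have strongly $\delta$-distinct sets of colorings of size at least $\exp(n^c)$.
\end{theorem}

The threshold $1/(q-1)$ is exact for two-sided expanders, since below it Hoffman's bound forbids even one coloring. The codes in Theorem~\ref{thm_nonlocal} are not of exponential size, and we do not determine the boundary of the exponential regime when locality is dropped.

\subsection{Outline}
Section~\ref{sec_prelim} collects preliminary facts. In Section~\ref{sec_local}, we deduce Theorems~\ref{thm_main} and~\ref{thm_fiid} from Theorem~\ref{thm_share}, which we prove in Section~\ref{sec_share}. In Section~\ref{sec_nonlocal}, we prove Theorem~\ref{thm_nonlocal}. Section~\ref{sec_future} lists open problems.

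\section{Preliminaries}\label{sec_prelim}
We use Friedman's theorem as a source of expanders.

\begin{lemma}[\cite{friedman}]\label{lem_friedman}
Fix $d\ge3$ and $\eta>0$. For all large $n$ with $dn$ even, there is a $d$-regular graph on $n$ vertices whose nontrivial normalized eigenvalues are at most $2\sqrt{d-1}/d+\eta$ in absolute value.
\end{lemma}

One-sided expansion is enough to bound the number of shared seeds.

\begin{lemma}\label{lem_sh}
Suppose that $\lambda_2\le\lambda$ with $0<\lambda<1$, that $|S_v|\le L$ for all $v$, and that $|V_a|\le\alpha n$ for all $a$. Then $\sh(k)\le2L(\alpha+\lambda^{k-1})$ for every even $k\ge2$.
\end{lemma}
\begin{proof}
Let $x=\one_{V_a}/\sqrt{|V_a|}$. The nonnegative eigenvalues contribute at most $\alpha+\lambda^{k-1}$ to each of $\langle x,A^{k-1}x\rangle$ and $\langle x,A^kx\rangle$. The first quantity is nonnegative, so the negative eigenvalues contribute at most $\alpha+\lambda^{k-1}$ to it in absolute value. They contribute no more to the second. Now sum over $a$, using $\sum_a|V_a|\le Ln$.
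\end{proof}

The next bound follows from Markov's inequality and $e^y\le1+2y$ on $[0,1]$.

\begin{lemma}\label{lem_tail}
Let $U_1,\dots,U_R\in[0,1]$ be adapted to a filtration, each with conditional mean at most $1/R$ given the past. Then $\Pr[\sum U_i>s]\le e^{2-s}$.
\end{lemma}

We reveal the seeds gradually, as in stochastic localization \cite{eldan} and in the use of the F\"ollmer drift \cite{lehec}. The facts from stochastic calculus that we need are in \cite{ry}. Write each seed $a$ as a function of $B^a_1$, where the $(B^a_t)_{0\le t\le1}$ are independent Brownian motions. Let $(\cF_t)$ be their filtration and let $\omega$ denote the sample point. We give $\cS\times[0,1]$ the product of counting measure and Lebesgue measure.

A \emph{drift} is a predictable random function $\theta\in L^2(\cS\times[0,1])$. Norms and inner products of drifts are taken in this space, and we call $\|\theta\|^2$ the \emph{energy}. We write $\theta_{\le t}$, $\theta_{>t}$ and $\theta_{(t,t']}$ for restrictions to time intervals. We write $\theta^{[c]}$ for $\theta$ stopped when its energy first reaches $c$. Set
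\[
Z_t(\theta)=\exp\Big(\sum_a\int_0^t\theta(a,s)\,dB^a_s-\tfrac12\|\theta_{\le t}\|^2\Big),\qquad Z(\theta)=Z_1(\theta).
\]
If the energy is bounded, then $Z_t(\theta)$ is a martingale of mean one. We also have
\begin{equation}\label{eq_prod}
\prod_iZ(\theta_i)=Z\Big(\sum_i\theta_i\Big)\exp\Big(\sum_{i<i'}\langle\theta_i,\theta_{i'}\rangle\Big).
\end{equation}

Let $T\ge1$. A drift of energy at most $T$ is \emph{$T$-regular} at $\omega$ if
\[
|\log Z_{t'}(\theta)-\log Z_t(\theta)|\le16\sqrt{T(1+\|\theta_{(t,t']}\|^2)}\quad\text{for all }t\le t'.
\]
In that case $Z(\theta)\le e^{23T}$. Moreover, for $t\le t'$ and $c=\lfloor\|\theta_{\le t}\|^2\rfloor$,
\begin{equation}\label{eq_trunc}
Z_{t'}(\theta)\le Z(\theta^{[c]})\exp\Big(16\sqrt{T(2+\|\theta_{(t,t']}\|^2)}\Big).
\end{equation}

\begin{lemma}\label{lem_regular}
If $\|\theta\|^2\le T$ always, then the event $\mathcal I$ that $\theta$ is not $T$-regular satisfies $\Pr[\mathcal I]\le e^{-10T}$ and $\E[Z(\theta)\one_{\mathcal I}]\le e^{-4T}$.
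\end{lemma}
\begin{proof}
By the Dambis--Dubins--Schwarz theorem, the stochastic integral in $Z_t(\theta)$ equals $W(\|\theta_{\le t}\|^2)$ for a Brownian motion $W$. For integers $0\le c<c'\le T+1$, the probability that $|W-W(c)|$ exceeds $5\sqrt{T(c'-c)}$ somewhere on $[c,c']$ is at most $2e^{-12.5T}$. By a union bound, none of these events occurs except with probability $e^{-10T}$.

If none occurs, then $|W(s')-W(s)|\le10\sqrt{T(s'-s+2)}$ for all $0\le s\le s'\le T$. Together with $s'-s\le\sqrt{T(s'-s)}$, this gives regularity. The second bound follows from Cauchy--Schwarz and $\E Z(\theta)^2\le e^T$.
\end{proof}

\section{The local exponential regime}\label{sec_local}
In this section, we assume Theorem~\ref{thm_share} and derive its consequences.

\subsection{Proof of Theorem~\ref{thm_main}}
We first prove a mixing lemma for local random variables.

\begin{lemma}\label{lem_mix}
Let $\eta\in(0,1/2]$ and let $K$ be large in terms of $\eta$. Let the $Y_v$ be functions of the seeds in $S_v$ with $0\le Y_v\le K$ and $\E Y_v=1$. Suppose that $\lambda_2\le K^{-1/2-\eta}$, that $|S_v|\le L$ for all $v$, and that $|V_a|\le\alpha n$ for all $a$, where $\alpha=(KL)^{-25/\eta}$. Then fewer than an $\eta$ fraction of the edges satisfy $\E Y_uY_v\le1-\eta$.
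\end{lemma}
\begin{proof}
Suppose not, and let $m$ be the least integer with $K^{\eta m/2}\ge LK^5$. Theorem~\ref{thm_share} with $\epsilon=\eta/2$ and Lemma~\ref{lem_sh} give some $k\in[m,2m]$ with
\[
K^{-(1/2+\eta/2)k-3}\le2L\alpha+2LK^{1-(1/2+\eta)k}.
\]
By the choice of $m$, the last term is at most half of the left side. Thus $4L\alpha\ge K^{-2m-3}\ge K^{-5}(LK^5)^{-4/\eta}$, which contradicts the value of $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
For (1), let $\eta=\epsilon/10$ and $K=q/\eta$, and let $\alpha$ be as in Lemma~\ref{lem_mix}. For large $q$ we have $\lambda_2\le K^{-1/2-\eta}$. As is usual in lower bounds for sampling \cite{viola}, we first fix the bits that are read by more than $\alpha n$ vertices. There are at most $L/\alpha$ of them, so $X$ and $X'$ agree on all of them with probability at least $2^{-L/\alpha}$. Condition on any common value of these bits.

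Let $p_v(c)$ be the conditional probability that $X(v)=c$, and let $U_c=\{v:p_v(c)\ge1/K\}$. For a fixed color $c$, put $Y_v=\one[X(v)=c]/p_v(c)$ for $v\in U_c$, and $Y_v=1$ otherwise. Every edge inside $U_c$ has $\E Y_uY_v=0$. By Lemma~\ref{lem_mix}, these edges form less than an $\eta$ fraction of all edges. Since $G$ is regular, it follows that $|U_c|\le(1+\eta)n/2$.

There are therefore at most $(1+\eta)qn/2$ pairs $(v,c)$ with $v\in U_c$. The sum of $p_v(c)$ over these pairs is at least $(1-\eta)n$. By Cauchy--Schwarz, the expected fraction of vertices on which $X$ and $X'$ agree is
\[
\frac1n\sum_{v,c}p_v(c)^2\ge\frac{2(1-\eta)^2}{(1+\eta)q}\ge\frac{2-6\eta}q.
\]
So the fraction exceeds $(2-\epsilon)/q$ with conditional probability at least $4\eta/q$. Finally, $2^{-L/\alpha}\cdot4\eta/q\ge\exp(-(qL)^C)$ for a suitable $C=C(\epsilon)$.

For (2), take $G$ from Lemma~\ref{lem_friedman} with $d=q-1$, and fix a partition of its vertices into $q$ independent sets. Each vertex draws a uniformly random ordering of the colors, using $O_q(1)$ biased bits. Process the independent sets in turn, and give each vertex the first color in its ordering that no earlier neighbor has used.

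The color of $v$ depends only on the orderings within distance $q$ of $v$, and it is uniform by symmetry. So for each permutation $\sigma$, the quantity $d_H(X,\sigma X')$ has mean $(1-1/q)n$. It changes by $O_q(1)$ when one ordering changes. The bounded differences inequality \cite{mcdiarmid} and a union bound over $\sigma$ finish the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_fiid}}
We transfer the factor to a finite Markov chain whose states are labelings of a finite subset of the group.

\begin{proof}[Proof of Theorem~\ref{thm_fiid}]
Suppose that there is a factor of iid independent set of density greater than $\rho^{2-\epsilon}$, and let $K=2\rho^{\epsilon-2}$. Approximating in $L^1$, we find a finite set $\Delta\subset\Lambda$ and a measurable $F:[0,1]^\Delta\to\{0,1\}$ of mean $\alpha\ge1/K$ with the following property. If $F$ is applied to the labels on $\Delta$ and to the labels on $s\Delta$, where $s\in\Sigma$, then both values are $1$ with probability at most $\alpha^2/2$.

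Let $N$ be large and let $V=[N]^\Delta$. From $z\in V$, choose $s\in\Sigma$ uniformly and move to $z'$, where $z'(x)=z(sx)$ if $sx\in\Delta$, and the other values of $z'$ are fresh uniform elements of $[N]$. This defines a symmetric stochastic matrix $A$. Take uniform seeds $\zeta_1,\dots,\zeta_N\in[0,1]$, and let $S_z$ be the image of $z$. Put $Y_z=F(\zeta\circ z)/\alpha$ if $z$ is injective, and $Y_z=1$ otherwise. With probability tending to $1$ as $N\to\infty$, a random edge involves no accidental repetition of a value, and then $\E Y_zY_{z'}\le1/2$.

After $k$ steps with generators $s_1,\dots,s_k$, the value $z_k(y)$ is either carried over from $z_0(s_1\cdots s_ky)$ or is independent of $z_0$. Hence $\sh(k)\le|\Delta|^2(\rho^k+1/N)$. Apply Theorem~\ref{thm_share} with $\epsilon/10$, let $N\to\infty$, and then let $m\to\infty$. We obtain
\[
\rho\ge K^{-1/2-\epsilon/10}\ge\tfrac12\rho^{1-3\epsilon/10},
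\]
which is false for small $\rho$.
\end{proof}

\section{Negative correlation and shared seeds}\label{sec_share}
In this section, we prove Theorem~\ref{thm_share}. We first give the intuition. Negative correlation means that neighbors, weighted by $Y_uY_v$, are often driven by the same seed at the same time. Concatenating such edges gives long walks whose ends share a seed. Each vertex on the walk carries a weight as large as $K$, and discarding all the weights gives only Hoffman's exponent.

We discard the weight at every second vertex only. The remaining weights have mean one, so they can be averaged out for free as long as different steps use different randomness. If distant steps do use the same randomness, this is itself an instance of a shared seed, at an earlier time. We then restart from that seed and average out everything that happens later. Each restart uses up energy, which limits the number of restarts.

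Throughout, $K$ is large in terms of $\epsilon$ and $h=3\log K$. Implied constants are absolute. The letters $J$ and $b$ denote points $(a,t)$ of $\cS\times[0,1]$. All random functions are jointly measurable, and inequalities between them hold almost everywhere. For a random function $F_J$ we write $[F]=\frac1n\E\int F_J\,dJ$.

\subsection{Systems of walks}
The following definition records what is preserved during the argument.

\begin{definition}
A \emph{system} of \emph{length} $k$, \emph{cost} $\kappa$ and \emph{energy} $H$ consists of two pieces of data.

The first is a finite set of \emph{blocks}. A block $\gamma$ is a labeled walk $(v_0,\dots,v_k)$ in $V$, and there is an involution $\gamma\mapsto\bar\gamma$ that reverses the walk. Each block has a weight $w(\gamma)\ge0$ and a drift $\theta_\gamma$, both invariant under reversal. The weights of the blocks over a given walk sum to at most $\prod_iA_{v_{i-1}v_i}$. We require that $\|\theta_\gamma\|^2\le Hk$, and that $\theta_\gamma(a,\cdot)=0$ unless the walk visits $V_a$.

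The second consists of nonnegative random functions $\mu_J(\gamma)=\mu_J(\bar\gamma)$ and $g_J(x)$, for $x\in V$, such that:
\begin{enumerate}
\item[(S1)] $[\sum_\gamma\mu(\gamma)]=1$ and $[\sum_xg(x)^2]\le1$.
\item[(S2)] $\mu_J(\gamma)\le e^{\kappa k}w(\gamma)Z(\theta_\gamma)g_J(x)g_J(y)$ for each block $\gamma$ from $x$ to $y$.
\item[(S3)] For all $x$ and $a$, we have $\int g_J(x)^2\,dJ\le e^h$ and
\[
\int_0^1g_{(a,t)}(x)^2\,dt\le e^h\Big(\sum_{i=0}^kA^i\one_{V_a}(x)\Big)^2.
\]
\end{enumerate}
For a positive integer $j$, let $D_j=2^{16^j}$. The system has \emph{level} $j$ if $hk\ge D_j$ and
\begin{equation}\label{eq_level}
\Big[\sum_x\Big\|\sum_{\gamma\text{ from }x}\mu(\gamma)|\theta_\gamma|\Big\|\Big]\le\frac{\sqrt{hk}}{D_j}.
\end{equation}
\end{definition}

Informally, a high level means that knowing where a block starts tells us little about which randomness it uses. A system of low cost gives the bound we want.

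\begin{lemma}\label{lem_end}
If there is a system of even length $k$ and cost $\kappa$, then $\sh(k)\ge e^{-\kappa k-h}(k+1)^{-2}$.
\end{lemma}
\begin{proof}
Let $G_a=\sum_{i=0}^kA^i\one_{V_a}$. By (S3) and Cauchy--Schwarz, $\int g_J(x)g_J(y)\,dJ\le e^h\sum_aG_a(x)G_a(y)$. Since $\E Z(\theta_\gamma)=1$, conditions (S1) and (S2) give
\[
n\le e^{\kappa k+h}\sum_a\langle G_a,A^kG_a\rangle.
\]
Finally, $\|A^{k/2}G_a\|\le(k+1)\|A^{k/2}\one_{V_a}\|$ because $A$ is a contraction.
\end{proof}

\subsection{The first system}
The exponent $1/2$ arises in the next lemma.

\begin{lemma}\label{lem_first}
Under the hypotheses of Theorem~\ref{thm_share}, there is a system of length $2$, cost $\frac12\log K+O(\sqrt h)$ and energy $h/2$ that has level $j$ whenever $D_j\le\sqrt h$.
\end{lemma}
\begin{proof}
Replace $Y_v$ by $(1+Y_v)/2$. Then $1/2\le Y_v\le K$, and a random edge has $\E Y_uY_v\le1-\epsilon/4$ with probability at least $\epsilon$. By It\^o's representation theorem, the martingale $M_t(v)=\E[Y_v\mid\cF_t]$ equals $Z_t(\xi_v)$ for a drift $\xi_v$ supported on $S_v\times[0,1]$. Note that $M_t(v)\le K=e^{h/3}$.

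Let $\sigma_{uv}$ be the first time $t$ at which one of the following two events occurs.
\begin{enumerate}
\item[(i)] The energy of $(\xi_u)_{\le t}$ or of $(\xi_v)_{\le t}$ reaches $h$.
\item[(ii)] The overlap $\langle|\xi_u|_{\le t},|\xi_v|\rangle$ reaches $1/h$.
\end{enumerate}
For $J=(a,t)$, put
\[
p_J(v)=M_t(v)\,\xi_v^{[h]}(J)^2,\qquad P_J(u)=\sum_vA_{uv}\,p_J(v)\one[t<\sigma_{uv}].
\]
Then $\int p_J(v)\,dJ\le Kh$, and $\E\int p_J(v)\,dJ=\E[Y_v\|\xi_v^{[h]}\|^2]\le h$.

When $t<\sigma_{uv}$, we call $v$ \emph{common} for $u$ at $J$ if $p_J(v)\le Kh^{10}P_J(u)$, and \emph{rare} for $u$ at $J$ otherwise. By Markov's inequality,
\begin{equation}\label{eq_rare}
\sum_{v\text{ rare for }u\text{ at }J}A_{uv}\le\frac1{Kh^{10}}.
\end{equation}
Let $\xi_{v|u}$ be the restriction of $\xi_v$ to the points at which $v$ is common for $u$. Let $\tau=\tau_{uv}$ be the first time at which (i), (ii) or the following event occurs.
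\begin{enumerate}
\item[(iii)] The sum of the energies of $(\xi_{v|u})_{\le t}$ and $(\xi_{u|v})_{\le t}$ reaches $h^{-4}$.
\end{enumerate}
Both stopping times are set to $1$ if none of their events occurs.

Define a probability measure $\Q$ by drawing a random edge $(u,v)$ and then drawing $\omega$ with density $Z((\xi_u+\xi_v)_{\le\tau})$. By \eqref{eq_prod}, the density process is within a factor $e^{1/h}$ of $M_t(u)M_t(v)$ for $t\le\tau$. So, given the edge, the $\Q$-probability that none of the three events occurs is at most $e^{1/h}\E Y_uY_v$. Hence one of them occurs with $\Q$-probability at least $\epsilon^2/5$.

We claim that (i) and (ii) are unlikely to occur at time $\tau$. By Girsanov's theorem,
\[
\log M_\tau(u)=N+\tfrac12\|(\xi_u)_{\le\tau}\|^2+\langle(\xi_u)_{\le\tau},\xi_v\rangle,
\]
where $N$ has mean zero and variance at most $h$ under $\Q$. If the energy equals $h$, then $N\le1-h/6$. So (i) has probability $O(1/h)$.

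For (ii), the points at which $v$ is common for $u$ contribute at most $\sqrt h\cdot h^{-2}$ to the overlap. For the other points, \eqref{eq_rare} and $M_t(v)\le K$ give
\[
\E_\Q\int\xi_u(J)^2\,\one[t<\tau,\ v\text{ rare for }u]\,dJ\le2h^{-10}\Big[\sum_up(u)\Big]\le2h^{-9}.
\]
By Cauchy--Schwarz, their expected contribution to the overlap is at most $2h^{-4}$. So (ii) has probability $O(h^{-3})$.

Thus (iii) occurs at time $\tau$ with probability at least $\epsilon^2/6$. By the symmetry between $u$ and $v$, the function
\[
\nu_J(v,u)=A_{uv}M_t(u)\,p_J(v)\,\one[t<\tau_{uv},\ v\text{ common for }u\text{ at }J]
\]
has total mass $[\sum_{u,v}\nu(v,u)]\ge\epsilon^2h^{-4}/24\ge3h^{-5}$.

Write $\nu_J(\ast,u)=\sum_v\nu_J(v,u)$ and $\nu_J(v,\ast)=\sum_u\nu_J(v,u)$. We set $\nu_J(\cdot,u)$ to zero in two cases. The first is that $\xi_u^{[h]}$ is not $h$-regular. By Lemma~\ref{lem_regular}, this loses mass at most $K^2he^{-10h}$. The second is that $\nu_J(\ast,u)<h^{-7}M_t(u)P_J(u)$. Using the density $Z((\xi_u+\xi_v)_{\le\sigma_{uv}})$, we see that $[\sum_uM_t(u)P_J(u)]\le2h$, so this loses mass at most $2h^{-6}$. The remaining mass $z$ is at least $h^{-5}$.

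The blocks are the walks $(v,u,v')$ with an integer label $c\in[0,h]$. Such a block has weight $A_{vu}A_{uv'}/(h+1)$ and drift $\xi_u^{[c]}$. Put $g_J(v)=\sqrt{p_J(v)/h}$ and
\[
\mu_J(v,u,v',c)=\frac{\nu_J(v,u)\,\nu_J(v',u)}{z\,\nu_J(\ast,u)}\,\one\big[c=\lfloor\|(\xi_u)_{\le t}\|^2\rfloor\big],
\]
with $0/0=0$. Conditions (S1) and (S3) are immediate. If $\mu_J(v,u,v',c)>0$, then $v$ and $v'$ are both common for $u$, so $Kh^{10}P_J(u)\ge\sqrt{p_J(v)p_J(v')}$. Therefore
\[
\mu_J(v,u,v',c)\le Kh^{22}A_{vu}A_{uv'}M_t(u)\sqrt{p_J(v)p_J(v')}.
\]
By \eqref{eq_trunc}, $M_t(u)\le e^{O(\sqrt h)}Z(\xi_u^{[c]})$. This gives (S2) with $e^{2\kappa}=Ke^{O(\sqrt h)}$.

It remains to check the level. The left side of \eqref{eq_level} is at most
\[
\frac1z\Big[\sum_v\Big\|\sum_u\nu_J(v,u)|\xi_u|_{\le t}\Big\|\Big].
\]
Only terms with $t<\tau_{uv}$ appear. Split $\xi_u$ according to whether $u$ is common or rare for $v$. By (iii), the common parts have norm at most $h^{-2}$, so they contribute at most $h^{-2}$.

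At any point $b$, \eqref{eq_rare} shows that the sum of $\nu_J(v,u)$ over the $u$ that are rare for $v$ at $b$ is at most $h^{-10}p_J(v)$. Applying Cauchy--Schwarz at each $b$ and integrating, the rare parts sum to a vector of squared norm at most $h^{-9}p_J(v)\nu_J(v,\ast)$. By Cauchy--Schwarz again, they contribute at most $z^{-1}h^{-9/2}\sqrt{hz}\le h^{-3/2}$. The total is less than $1$, which suffices when $D_j\le\sqrt h$.
\end{proof}

\subsection{The Markov chain of a system}\label{subsec_chain}
In this subsection and the next, we fix a system of length $k$ with $\kappa,H\le h$. We assume that it has level $j$, where $j$ exceeds a large absolute constant. Put
\[
T=hk,\qquad D=D_j,\qquad\ell=D^{1/4},\qquad\beta=j^{-1/4},\qquad\pi=D_{2j}^{-4}.
\]
Then $T\ge D$ and $\log(1/\pi)=O(\log^2D)$. Write $\mu_J(x)$ for the sum of $\mu_J(\gamma)$ over the blocks from $x$.

We first prune $\mu$. Set $\mu_J(\gamma)=0$ if $\theta_\gamma$ is not $T$-regular. By (S2), (S3) and Lemma~\ref{lem_regular}, this loses mass at most $e^{2T}e^{-4T}\le1/4$. Next, for each $(\omega,J)$, give each vertex the fixed threshold
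\[
\frac1{16}\Big(g_J(x)^2+\frac D{\sqrt T}\Big\|\sum_{\gamma\text{ from }x}\mu_J(\gamma)|\theta_\gamma|\Big\|\Big).
\]
While some $\mu_J(x)$ is positive and below its threshold, set $\mu_J$ to zero on all blocks that start or end at $x$. The loss is at most twice the sum of the thresholds. By (S1) and \eqref{eq_level}, this has mass at most $1/4$. From now on $\mu$ denotes the pruned function, and $z\ge1/2$ denotes its mass.

Choose $(\omega,J,x_0)$ with density $\mu_J(x_0)/(nz)$. Given $(\omega,J)$, run the stationary reversible Markov chain that leaves $x$ along the block $\gamma$ with probability $\mu_J(\gamma)/\mu_J(x)$. This gives blocks $\gamma_i$ from $x_{i-1}$ to $x_i$, for $i\in\mathbb Z$, with drifts $\theta_i=\theta_{\gamma_i}$. We write $\hP$ and $\hE$ for this experiment, and $\hE_x$ for the expectation given $(\omega,J)$ and $x_0=x$. Given $(\omega,J,x_0)$, the future and the reversed past are independent and identically distributed.

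Let $\varphi(x)=\hE_x|\theta_1|$, and let $\varphi(x)=0$ if $\mu_J(x)=0$. It depends on $(\omega,J)$, and we write $\varphi_b(x)$ for its value at $b$. The pruning ensures that whenever $\mu_J(x)>0$,
\begin{equation}\label{eq_pruned}
g_J(x)^2\le16\mu_J(x),\qquad\|\varphi(x)\|\le16\sqrt T/D.
\end{equation}
A path $\vec\gamma=(\gamma_1,\dots,\gamma_R)$ has density $\mu_J(\vec\gamma)/(nz)$ under $\hP$, where by (S2) and \eqref{eq_pruned},
\begin{equation}\label{eq_path}
\mu_J(\vec\gamma):=\frac{\prod_{i=1}^R\mu_J(\gamma_i)}{\prod_{i=1}^{R-1}\mu_J(x_i)}\le(16e^{\kappa k})^R\,g_J(x_0)g_J(x_R)\prod_{i=1}^Rw(\gamma_i)Z(\theta_i).
\end{equation}

Let $e_i(t)=\|(\theta_i)_{>t}\|^2$ be the energy of block $i$ after time $t$. Let $\tau_i^+$ and $\tau_i^-$ be the least times $t\in[0,1]$ with
\[
\sum_{i'=i+1}^{i+\ell}e_{i'}(t)\le\tfrac12\beta^3\ell T\qquad\text{and}\qquad\sum_{i'=i-\ell}^{i-1}e_{i'}(t)\le\tfrac12\beta^3\ell T,
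\]
respectively. The next lemma says that a block has little energy left once its neighbors on one side have little left.

\begin{lemma}\label{lem_late}
We have $\hE\,e_i(\tau_i^\pm)\le3\beta T$.
\end{lemma}
\begin{proof}
By stationarity and reversibility, it suffices to consider $e_0(\tau_0^+)$. Let $r(x,t)=\hE_x\,e_1(t)$, which is continuous and nonincreasing in $t$. Since the past and future are conditionally independent, $\hE\,e_0(\tau_0^+)=\hE\,r(x_0,\tau_0^+)$. Let $\sigma(x)$ be the least $t$ with $r(x,t)\le\beta T$. It suffices to prove that $\hP[\tau_0^+<\sigma(x_0)]\le2\beta$.

Let $N_i^\pm$ be the number of $i'\in\{0,\dots,\ell-1\}$ with $\sigma(x_{i\pm i'})\ge\sigma(x_i)$. Call $i$ a \emph{peak} if $N_i^+$ and $N_i^-$ are both less than $\beta^2\ell$. Among any $\ell$ consecutive indices there are fewer than $2\beta^2\ell$ peaks, as one sees by taking the peak with the least value of $\sigma$. So $0$ is a peak with probability at most $2\beta^2$. Given $(\omega,J,x_0)$, the variables $N_0^+$ and $N_0^-$ are independent and identically distributed. By Jensen's inequality, $\hP[N_0^+<\beta^2\ell]\le\sqrt2\beta$.

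Now suppose that $N_0^+\ge\beta^2\ell$ and $\tau_0^+<t:=\sigma(x_0)$. Then $t>0$, so $r(x_i,t)\ge\beta T$ whenever $\sigma(x_i)\ge t$. Hence
\[
\sum_{i=1}^\ell r(x_{i-1},t)\ge\beta^3\ell T,\qquad\text{while}\qquad\sum_{i=1}^\ell e_i(t)\le\tfrac12\beta^3\ell T.
\]
The difference of these sums is a martingale with increments bounded by $T$. By Chebyshev's inequality, this event has probability at most $4/(\beta^6\ell)\le\beta/2$.
\end{proof}

Define
\[
\varphi^*(x)=\hE_x\,|\theta_{\ell+1}|_{\le\tau^-_{\ell+1}}.
\]
We say that the system \emph{repeats} if $\hE\|\varphi^*(x_0)\|^2\ge\pi T$. This means that distant blocks use the same randomness while the blocks between them still have energy left.

\subsection{Lengthening a system}
We now build longer systems in two ways. In both, a new block is a path $\vec\gamma$ of $R$ old blocks, labeled by integers $c_1,\dots,c_R\in[0,T]$. Its weight is $(T+1)^{-R}\prod_iw(\gamma_i)$. Its drift is $\theta'=\sum_i\theta_i^{[c_i]}$, stopped at energy $H'Rk$, where $H'$ is the new energy. This stopping will have no effect on the events where we use $\theta'$.

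\begin{lemma}\label{lem_up}
Let $1\le R\le D_{2j}$, and suppose that either $R\le\ell^2$ or the system does not repeat. Then there is a system of length $Rk$, cost $\kappa+O(\sqrt\beta h)$ and energy $H+O(\sqrt\beta h)$. If $R=D_{2j}$, then it has level $2j$.
\end{lemma}
\begin{proof}
If $R\le\ell^2$, let $t_i=1$ for all $i$. Otherwise, let $t_i=\min(\tau_i^-,\tau_i^+)$ for $\ell<i\le R-\ell$, and let $t_i=0$ for the other $i$. Put $c_i=\lfloor\|(\theta_i)_{\le t_i}\|^2\rfloor$. These labels are determined by $(\omega,\vec\gamma)$ and are compatible with reversal. Let
\[
\Xi=\sum_ie_i(t_i),\qquad\Omega=\sum_{i<i'}\big\langle|\theta_i^{[c_i]}|,|\theta_{i'}^{[c_{i'}]}|\big\rangle.
\]
By Lemma~\ref{lem_late}, $\hE\,\Xi\le7\beta RT$.

By \eqref{eq_pruned} and the Markov property, every term of $\Omega$ has mean at most $16T/D$. Suppose that $R>\ell^2$ and $i'-i>\ell$. Given the chain up to $x_{i'-\ell-1}$, the conditional mean of $|\theta_{i'}^{[c_{i'}]}|$ is at most $\varphi^*(x_{i'-\ell-1})$ pointwise. Since the system does not repeat, the corresponding term has mean at most $\sqrt\pi\,T$. In all cases, $\hE\,\Omega\le16RT/\sqrt D$.

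Call a path \emph{good} if $\Xi\le28\beta RT$ and $\Omega\le64RT/\sqrt D$. A path is good with probability $p\ge1/2$. Keep the function $g$. Give a good path with the above labels the value $\mu'_J=\mu_J(\vec\gamma)/(zp)$, and give all other new blocks the value $0$. Conditions (S1) and (S3) hold.

On a good path, $\|\theta'\|^2\le HRk+2\Omega$, which gives the stated energy. By \eqref{eq_trunc}, \eqref{eq_prod} and the concavity of the square root,
\[
\prod_iZ(\theta_i)\le Z(\theta')\exp\Big(\Omega+16R\sqrt{T(2+28\beta T)}\Big)=Z(\theta')\,e^{O(\sqrt\beta RT)}.
\]
Together with \eqref{eq_path}, this gives (S2) with the stated cost.

Finally, let $R=D_{2j}$. The first $\ell$ labels are zero, so the left side of \eqref{eq_level} for the new system is at most
\[
2\,\hE\,\Big\|\hE_{x_0}\sum_{i>\ell}|\theta_i|_{\le\tau_i^-}\Big\|\le2R\,\hE\|\varphi^*(x_0)\|\le2R\sqrt{\pi T}\le\frac{\sqrt{RT}}{D_{2j}}.\qedhere
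\]
\end{proof}

If the system repeats, we restart from the repeated seed. This loses one level, but it lowers the energy.

\begin{lemma}\label{lem_down}
If the system repeats, then there is a system of length $2\ell k$, level $j-1$, cost $\kappa+O(D^{-1/8}h)$ and energy $H'=H-\beta^3h/4\ge0$.
\end{lemma}
\begin{proof}
Let $R=2\ell$ and $s=D^{1/32}$. For $b=(a,t)$ and a path of $R$ blocks, put
\[
\psi_b=\frac1T\,\varphi_b(x_0)\,\varphi_b(x_R)\,\one\Big[\sum_{i=1}^Re_i(t)>\tfrac12\beta^3RT\Big].
\]
Then $\int\psi_b\,db\le1$. The indicator equals $1$ if $t<\tau_0^+$ and $t<\tau_{R+1}^-$. The two halves of the path are independent given $(\omega,J,x_\ell)$, so
\[
\hE\int\psi_b\,db\ge\frac1T\,\hE\|\varphi^*(x_\ell)\|^2\ge\pi.
\]
In particular, $H>\beta^3h/2$.

We need two tail bounds. Let $\Theta=\sum_{i=1}^R|\theta_i|$. For every nonnegative $\zeta$ with $\|\zeta\|\le1$, \eqref{eq_pruned} and Lemma~\ref{lem_tail} give
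\begin{equation}\label{eq_tail}
\hP\big[\langle\zeta,\Theta\rangle>s\sqrt T\ \big|\ \omega,J,x_0\big]\le e^{2-s}.
\end{equation}
Next let $\Omega_i=T^{-1}\sum_{1\le i'<i}\langle|\theta_{i'}|,|\theta_i|\rangle$. Given the earlier blocks, $\Omega_i$ has mean at most $16R/D\le1/R$. So $\sum_i\min(1,\Omega_i)\le s$ except with probability $e^{2-s}$. Applying \eqref{eq_tail} to the chain run backwards from $x_{i-1}$, with $\zeta=|\theta_i|/\sqrt T$, shows that $\Omega_i\le s$ except with probability $e^{2-s}$.

Call the path \emph{good} if $\sum_{i<i'}\langle|\theta_i|,|\theta_{i'}|\rangle\le s^2T$. By these two bounds, the path fails to be good with probability at most $(R+1)e^{2-s}\le\pi/2$. Hence
\[
p:=\hE\Big[\one_{\rm good}\int\psi_b\,db\Big]\ge\frac12\,\hE\int\psi_b\,db\ge\frac\pi2.
\]

The new system is indexed by $b=(a,t)$. Let $\vec c\,(t)$ be the labeling $c_i=\lfloor\|(\theta_i)_{\le t}\|^2\rfloor$, and define
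\begin{align*}
\mu'_b(\vec\gamma,\vec c\,)&=\frac{\one[\vec c=\vec c\,(t)]}{zp}\ \E\Big[\one_{\rm good}\int\mu_J(\vec\gamma)\,\psi_b\,dJ\ \Big|\ \cF_t\Big],\\
g'_b(x)&=\frac1{\sqrt T}\sum_{\gamma\text{ from }x}w(\gamma)\,|\theta_\gamma(b)|.
\end{align*}
The function $\mu'$ is invariant under reversal and has mass $1$. The weights of the blocks from $x$ sum to at most $1$, and the weights of those that visit $V_a$ sum to at most $\sum_{i=0}^kA^i\one_{V_a}(x)$. So Minkowski's inequality gives (S3), and it also gives $\int g'_b(x)^2\,db\le1$. This proves (S1).

We now verify (S2). By \eqref{eq_pruned}, (S2) for the old system, and regularity,
\[
g_J(x)\,\varphi_b(x)\le e^{O(T)}\sum_{\gamma\text{ from }x}w(\gamma)\,|\theta_\gamma(b)|\,g_J(y_\gamma),
\]
where $y_\gamma$ is the end of $\gamma$. By (S3) and Minkowski's inequality, the left side has norm at most $e^{O(T)}g'_b(x)$ in $L^2(dJ)$. Then \eqref{eq_path} and Cauchy--Schwarz give
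\begin{equation}\label{eq_down}
\int\mu_J(\vec\gamma)\,\psi_b\,dJ\le(16e^{\kappa k})^Re^{O(T)}\,g'_b(x_0)g'_b(x_R)\prod_iw(\gamma_i)Z(\theta_i).
\end{equation}

Suppose that the left side of \eqref{eq_down} is positive, the path is good, and $\vec c=\vec c\,(t)$. Then
\[
\Big\|\sum_i\theta_i^{[c_i]}\Big\|^2\le HRk-\tfrac12\beta^3RT+2s^2T\le H'Rk,
\]
so the stopping of $\theta'$ has no effect. Split each $Z(\theta_i)$ at time $t$, and use \eqref{eq_trunc} and \eqref{eq_prod} to get
\[
\prod_iZ(\theta_i)\le e^{O(R\sqrt T)+s^2T}\,Z_t(\theta')\,Z\Big(\sum_i(\theta_i)_{>t}\Big).
\]
The last factor has mean one given $\cF_t$, while $Z_t(\theta')$ and $g'_b$ are $\cF_t$-measurable. Also, $Z_t(\theta')=Z(\theta')$ when $\vec c=\vec c\,(t)$. Taking conditional expectations in \eqref{eq_down} therefore gives (S2), with cost
\[
\kappa+O\Big(\frac{\sqrt T}k+\frac{s^2T+\log(1/\pi)}{Rk}\Big)=\kappa+O(D^{-1/8}h).
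\]

It remains to check the level. When $\vec c=\vec c\,(t)$, we have $|\theta'|\le\Theta_{\le t}$, and $\Theta_{\le t}$ is $\cF_t$-measurable. By convexity of the norm, the left side of \eqref{eq_level} for the new system is at most
\[
\frac1p\,\hE\int\big\|\hE_{x_0}[\psi_b\Theta]\big\|\,db.
\]
For each $(\omega,J,x_0,b)$, write this norm as $\hE_{x_0}[\psi_b\langle\zeta,\Theta\rangle]$ for a nonnegative unit vector $\zeta$. We always have $\langle\zeta,\Theta\rangle\le R\sqrt T$. By \eqref{eq_tail} and Cauchy--Schwarz, the norm is at most
\[
s\sqrt T\,\hE_{x_0}\psi_b+R\sqrt T\,e^{1-s/2}\cdot\frac1T\,\varphi_b(x_0)\big(\hE_{x_0}\varphi_b(x_R)^2\big)^{1/2}.
\]
The integral of the second term over $b$ is at most $R\sqrt Te^{1-s/2}$. So the total is at most
\[
2s\sqrt T+\frac2\pi R\sqrt T\,e^{1-s/2}\le3s\sqrt T\le\frac{\sqrt{RT}}{D^{1/16}}.
\]
Since $D^{1/16}=D_{j-1}$, the new system has level $j-1$.
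\end{proof}

\subsection{Proof of Theorem~\ref{thm_share}}
It remains to iterate the two constructions.

\begin{proof}[Proof of Theorem~\ref{thm_share}]
Start with the system of Lemma~\ref{lem_first}. Its cost and energy are at most $h/2$. It has level $j_0$, the largest integer with $D_{j_0}\le\sqrt h$, and $j_0\to\infty$ as $K\to\infty$.

We proceed in phases. In each phase, we apply Lemma~\ref{lem_down} for as long as the current system repeats. We then apply Lemma~\ref{lem_up} with the largest permitted $R$.

Consider a phase that begins at level $j$ with energy at most $h$. Each use of Lemma~\ref{lem_down} lowers the energy by at least $j^{-3/4}h/4$, so there are at most $4j^{3/4}\le j/4$ uses. The level therefore stays at least $3j/4$, and the next phase begins at level at least $3j/2$. Over the phase, the cost and the energy each grow by at most
\[
O\big(jD_{\lceil3j/4\rceil}^{-1/8}+j^{-1/8}\big)h=O(j^{-1/8}h).
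\]
These increments sum to $O(j_0^{-1/8}h)$ over all phases. In particular, the cost and energy never exceed $h$, so the lemmas remain applicable.

Every step at least doubles the length. Stop just before the first step that would make the length at least $m$, and let $k'\le m$ be the current length. Instead of that step, apply Lemma~\ref{lem_up} with $R=\lceil m/k'\rceil$. This is permitted, because $R\le2\ell\le\ell^2$ if the system repeats, and $R\le D_{2j}$ otherwise. We obtain a system of even length $k\in[m,2m]$ and cost $(1/2+o(1))\log K$, uniformly in $m$. Since $e^h=K^3$ and $(k+1)^2\le e^{2k}$, Lemma~\ref{lem_end} completes the proof.
\end{proof}

\section{Nonlocal codes}\label{sec_nonlocal}
In this section, we prove Theorem~\ref{thm_nonlocal}. The codewords come from functions that are affine along many directions. Mao \cite{mao} constructed large spaces of such functions from algebraic curves, in order to build Cayley high-dimensional expanders. We obtain the space we need from a standard inequality for Hilbert series \cite{froberg}. Our graph is a conflict graph in the style of \cite{fglss}, with its degree reduced as in the zig-zag product \cite{rvw}.

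Let $\F=\F_q$, and let $\chi(x)=(-1)^{\operatorname{Tr}x}$, so that $\chi(x^2)=\chi(x)$. Fix a small $\eta>0$. By Hoeffding's inequality, there is an integer $C=C(q,\eta)$ such that for all large $m$ some set $\cD\subset\F^m$ of size $Cm$ satisfies
\begin{equation}\label{eq_bias}
|\E_{v\in\cD}\,\chi(\alpha\cdot v)|\le\eta\qquad\text{for all nonzero }\alpha\in\F^m.
\end{equation}
Let $\mathcal A$ be the space of multilinear polynomials $F$ on $\F^m$ such that $F(z+\ell v)$ is affine in $\ell$ for all $z\in\F^m$ and $v\in\cD$. We write $\partial_vF(z)=F(z+v)-F(z)$ for the slope.

\begin{lemma}\label{lem_dim}
We have $\dim\mathcal A\ge e^{m/(64C)}$.
\end{lemma}
\begin{proof}
Let $\partial_v^{(j)}F$ be the coefficient of $\ell^j$ in the polynomial $F(z+\ell v)$. These operators commute, preserve multilinearity, and lower degrees by $j$. For a graded space $U$, let $h_U(t)=\sum_i(\dim U_i)t^i$.

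Suppose that $U$ is invariant under all these operators. Then so is $U'=U\cap\ker\partial_v^{(j)}$, and $\dim U'_i\ge\dim U_i-\dim U_{i-j}$. Hence $h_{U'}(t)\ge(1-t^j)h_U(t)$ for $0<t<1$. Start from all multilinear polynomials and intersect the kernels for $v\in\cD$ and $2\le j\le m$. For $t\le1/2$, this gives
\[
\dim\mathcal A\ge(1+t)^m\prod_{j\ge2}(1-t^j)^{Cm}\ge\exp\big(m(t/2-4Ct^2)\big).
\]
Take $t=1/(16C)$.
\end{proof}

\begin{lemma}\label{lem_balanced}
A nonconstant $F\in\mathcal A$ takes each value on at most a $1/q+2\eta$ fraction of $\F^m$.
\end{lemma}
\begin{proof}
Let $s_c$ be the density of $F^{-1}(c)$, and let $p$ be the fraction of pairs $(z,v)$ with $\partial_vF(z)\ne0$. By \eqref{eq_bias}, the set $\cD$ generates $\F^m$ additively, so $p>0$. On a line of nonzero slope, $F$ is a bijection. Hence $\Pr[F(z)=c\ne F(z+v)]=p/q$ for every $c$. By \eqref{eq_bias} and Parseval's identity, this probability lies between $(1-\eta)s_c(1-s_c)$ and $(1+\eta)s_c(1-s_c)$.

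Let $s$ and $s'>0$ be the largest and smallest of the $s_c$. Then
\[
(s-s')(q-2)s'\le s(1-s)-s'(1-s')\le\frac{2\eta}{1-\eta}\,s'.
\]
Since $q\ge4$, we get $s\le s'+2\eta\le1/q+2\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_nonlocal}]
By Lemma~\ref{lem_friedman}, there is a graph on $\cD$ of constant even degree $d_0$ whose normalized adjacency matrix $W$ has all nontrivial eigenvalues in $[-\eta,\eta]$. Let $G$ have vertex set $\F^m\times\cD\times\F$. Join $(z,v,\sigma)$ to $(z',v',\sigma')$ if $W_{vv'}>0$ and, for some nonzero $\ell\in\F$,
\[
z+\ell v=z'+\ell v'\qquad\text{and}\qquad\chi(\ell(\sigma+\sigma'))=-1.
\]
Since $v\ne v'$, the value of $\ell$ is unique. So $G$ is a simple graph of degree $d=d_0(q-1)q/2$ on $n=Cmq^{m+1}$ vertices.

For each $(\alpha,\beta)\in\F^m\times\F$, the functions $\chi(\alpha\cdot z+\beta\sigma)\phi(v)$ form an invariant subspace of the normalized adjacency matrix. Let $\Phi_\ell$ be the diagonal matrix with entries $\chi(\ell\alpha\cdot v)$. If $\beta\ne0$, the matrix acts on $\phi$ as $-\Phi_\beta W\Phi_\beta/(q-1)$, which has norm at most $1/(q-1)$. If $\beta=0$, it acts as the average of $\Phi_\ell W\Phi_\ell$ over $\ell\ne0$.

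For $\alpha=0$, this average is $W$. For $\alpha\ne0$, it is within $\eta$ in norm of the average of the projections onto $q-1$ unit vectors. By \eqref{eq_bias}, their pairwise inner products are at most $\eta$ in absolute value. Thus every nontrivial eigenvalue of $G$ is at most $1/(q-1)+2\eta$ in absolute value.

For $F\in\mathcal A$, define $X_F(z,v,\sigma)=F(z)+\sqrt{\partial_vF(z)}+\sigma$. Then for every $\ell$,
\begin{equation}\label{eq_color}
\chi(\ell X_F(z,v,\sigma))=\chi\big(\ell F(z)+\ell^2\partial_vF(z)+\ell\sigma\big)=\chi(\ell F(z+\ell v))\,\chi(\ell\sigma).
\end{equation}
Across an edge with parameter $\ell$, this expression changes sign. So $X_F$ is a proper coloring.

Take distinct $F,F'\in\mathcal A$ that vanish at $0$, and consider a uniformly random vertex. The difference $X_F-X_{F'}$ does not depend on $\sigma$, so $X_F$ is uniform and independent of it. By \eqref{eq_color}, the difference has the same Fourier coefficients as $(F-F')(z)$, and hence the same distribution. By Lemma~\ref{lem_balanced}, the pair $(X_F,X_{F'})$ takes each value with probability at most $(1/q+2\eta)/q$. Therefore $d_c(X_F,X_{F'})\ge(1-1/q-2\eta)n$.

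Taking $\eta$ small, we obtain a strongly $\delta$-distinct set of at least $q^{\dim\mathcal A-1}$ colorings. By Lemma~\ref{lem_dim}, this is at least $\exp(n^c)$ for some $c>0$.
\end{proof}

\section{Conclusion and future directions}\label{sec_future}
We have shown that the scale $q^{-1/2}$ in Zhu's conjecture is the true threshold for locally sampled codes, and that algebraic codes of stretched exponential size exist down to Hoffman's bound. The main remaining problem is to decide which of these behaviors governs codes of exponential size.

\begin{question}
For large $q$ and $\delta$ close to $1-1/q$, does the exponential regime contain a point with $\lambda\le q^{-0.51}$?
\end{question}

By Theorem~\ref{thm_main}, a positive answer by random coding would need colors that depend on a polynomial number of the random bits.

Our proof also leaves room at a finer scale. The $o(1)$ term it gives in the exponent is of order $(\log\log\log K)^{-1/8}$, whereas on regular trees the loss is a single logarithmic factor.

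\begin{question}
Does every factor of iid independent set on a Cayley graph of spectral radius $\rho\le1/2$ have density $O(\rho^2\log(1/\rho))$?
\end{question}

\end{document}
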